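\documentclass[10pt, twoside, a4paper]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb,mathtools,bm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\blambda}{\bm{\lambda}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cl}{c\`adl\`ag}
\newcommand{\lc}{c\`agl\`ad}
\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
    \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{assump}{Assumption}[section]

\title[Elementary asymptotics for CLI testing]{Elementary uniform asymptotics for \\ conditional local independence testing}
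\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Local Covariance Measure (LCM) is a function of time that vanishes when a counting process is conditionally locally independent of another process. Christgau, Petersen and Hansen proved that its double machine learning estimator has a Gaussian martingale limit under this hypothesis and, for additive residuals, a $\sqrt{n}$-rate under alternatives, both uniformly over sampling distributions. We give a short proof of their theorem under the same assumptions. Beyond the basic properties of intensities, it uses only the inequalities of Doob and Cauchy--Schwarz and Taylor's formula. It needs no chaining, no tightness argument and no central limit theorem, and it gives both conclusions as explicit finite sample bounds.
\end{abstract}

\maketitle

\section{Introduction}

When events are recorded over time together with covariates, a basic question is whether the past of one covariate helps to predict the next event once the rest of the history is known. If it does not, the event process is \emph{conditionally locally independent} of that covariate. The notion goes back to \citet{schweder1970}, and it underlies the graphical models of \citet{didelez2008}. A nonparametric test of this hypothesis must be calibrated over a large class of distributions, so it calls for limit theory that is uniform over the class. The objective of this paper is to obtain such a theory by elementary means.

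\citet{christgau2022} based a test on the Local Covariance Measure $\gamma=(\gamma_t)$ and on an estimator $\hat\gamma^{(n)}$ built by double machine learning \citep{chernozhukov2018}. Their main result, Theorem 4.6, has two parts. Under the hypothesis, the scaled estimator converges to a Gaussian martingale. For additive residuals, the scaled estimation error is stochastically bounded whether or not the hypothesis holds.

Their proof splits the estimator into six processes. Three of these are treated by sub-Gaussian bounds and chaining, and one of the three also needs a functional central limit theorem in $C[0,1]$ and the Sudakov--Fernique inequality. The leading process is treated by extending the martingale central limit theorem of \citet{rebolledo1980} to uniform convergence. These steps rest on a theory of uniform weak convergence in metric spaces, developed for the purpose. The work also appears as Chapter 2 of \citet{christgau2025}. \citet{liu2025} treat It\^o processes, again with six terms and chaining. We know of no simpler proof in the literature.

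We split the estimation error into two terms, a conditional bias and a centered sum, and we rely on two observations. The first is that every process to which chaining was applied is an integral over time, and
\begin{equation}\label{eq:cs}
    \sup_{0\le t\le 1}\Big(\int_0^t a_s\,\dd s\Big)^2\le\int_0^1 a_s^2\,\dd s .
\end{equation}
If $a_s$ is a normalized sum of centered i.i.d.\ variables, the mean of the right-hand side is an integrated variance. So \eqref{eq:cs} and Doob's inequality control all the centered remainders at once. The second observation is that the leading term is a sum of i.i.d.\ martingales. Doob's inequality reduces it to a finite grid, where the summands can be exchanged for Gaussian vectors one at a time. The resulting bounds depend only on the quantities in the assumptions, so uniformity needs no separate argument.

The individual devices are not new. The orthogonality behind our bias formula, and the use of Doob's inequality for the martingale remainder, are taken from \citet{christgau2022}. \citet{guilloux2015} bound a supremum in survival analysis by an integrated second moment, as in \eqref{eq:cs}, and \citet{meng2026} use integrated second moments and the martingale isometry for a cross-fitted Cox score. The exchange of summands is due to \citet{lindeberg1922}, and its combination with Gaussian smoothing is standard, see \citet[Chapter 10]{pollard2002}. So is the reduction of a functional limit theorem to finite dimensions, see \citet{dudley1983}. Our contribution is to show that these devices suffice for the whole theorem.

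\subsection{Organization of the paper}
Section \ref{sec:setup} recalls the LCM and its estimator. Section \ref{sec:results} states three propositions and the main theorem, and Section \ref{sec:dis} compares the two proofs. All proofs are in Appendix \ref{sec:proofs}. They use no result of \citet{christgau2022}.

\section{The Local Covariance Measure}\label{sec:setup}

This section fixes the framework, which is that of \citet{christgau2022}, and lists the classical facts that we use. Time runs over $[0,1]$, and $\|\cdot\|_\infty$ is the supremum norm.

\subsection{The hypothesis and the target parameter}
Let $N$ be a counting process adapted to a filtration $\cF_t$, let $X$ be a real \lc{} process, and let $\cG_t$ be generated by $\cF_t$ and $X$. Both filtrations are taken right continuous and complete. Suppose that $N$ has $\cF_t$-intensity $\lambda$ and $\cG_t$-intensity $\blambda$, and put
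\[
    M_t=N_t-\int_0^t\lambda_s\,\dd s,\qquad \bM_t=N_t-\int_0^t\blambda_s\,\dd s .
\]
Conditional local independence is the hypothesis $H_0$ that $M$ is a local $\cG_t$-martingale. By uniqueness of the compensator, $H_0$ implies $M=\bM$.

\begin{dfn}
A \emph{residual process} is a \lc{}, $\cG_t$-adapted process $G$ with $\ex(G_t\mid\cF_{t-})=0$ for every $t$. It is \emph{additive} if $G=X-\Pi$, where $\Pi$ is the $\cF_t$-predictable projection of $X$. With $I_t=\int_0^tG_s\,\dd M_s$, the \emph{Local Covariance Measure} and the \emph{variance function} are
\[
    \gamma_t=\ex(I_t),\qquad \cV(t)=\ex\int_0^tG_s^2\,\dd N_s .
\]
\end{dfn}

We use three textbook facts, see \citet{bremaud1981} and \citet[Chapter II]{andersen1993} for the first two and \citet[Chapter II]{revuz1999} for the third.
\begin{enumerate}
\item[(F1)] If $H\ge0$ is $\cG_t$-predictable, then $\ex\int_0^tH_s\,\dd N_s=\ex\int_0^tH_s\blambda_s\,\dd s$. The same holds for $\cF_t$ and $\lambda$. If $\blambda\le C$, then $\lambda$ can be chosen with $\lambda\le C$.
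\item[(F2)] If $\blambda$ is bounded and $H$ is bounded and $\cG_t$-predictable, then $\int_0^tH_s\,\dd\bM_s$ is a mean zero martingale with variance $\ex\int_0^tH_s^2\blambda_s\,\dd s$.
\item[(F3)] (Doob's inequality) If $W$ is a \cl{} martingale on $[s,t]$ and $p>1$, then $\ex\sup_{s\le u\le t}|W_u|^p\le(\frac{p}{p-1})^p\,\ex|W_t|^p$.
\end{enumerate}
We apply (F3) to sums of independent martingales, which are martingales in the filtration generated by the summands.

\subsection{The sample split estimator}
The data are i.i.d.\ copies $(N_j,X_j,\cF_j)$, $j=1,\ldots,n$, of $(N,X,\cF)$, and the template $(N,X,\cF)$ is independent of them. The indices are split into $J_n$ and $J_n^c$, and we write $m=|J_n|\geq 1$. The \emph{training data}, indexed by $J_n^c$, determine estimates $\hat\lambda$ and $\hat G$, whose dependence on $n$ we suppress. These are measurable prediction rules: with the training data held fixed, $\hat\lambda$ is $\cF_t$-predictable and $\hat G$ is $\cG_t$-predictable. In the additive case $\hat G=X-\hat\Pi$, with $\hat\Pi$ being $\cF_t$-predictable in the same sense.

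If a process $Y$ is computed from the template and the training data, $Y_j$ denotes the process computed in the same way from observation $j\in J_n$. The estimator of the LCM is
\[
    \hat\gamma^{(n)}=\frac1m\sum_{j\in J_n}\hat I_j,
    \qquad\text{where}\quad
    \hat I_t=\int_0^t\hat G_s\,(\dd N_s-\hat\lambda_s\,\dd s).
\]

\section{General finite sample results}\label{sec:results}

Let $\ex_c$ denote conditional expectation given the training data. For a process $Y$ as above, the copies $Y_j$, $j\in J_n$, are conditionally i.i.d., and we set
\[
    \Sn Y=\frac1{\sqrt m}\sum_{j\in J_n}(Y_j-\ex_cY).
\]
The decomposition that we study is
\begin{equation}\label{eq:decomposition}
    \sqrt m\,(\hat\gamma^{(n)}-\gamma)=\Sn\hat I+\sqrt m\,b,
    \qquad\text{where}\quad b=\ex_c\hat I-\gamma .
\end{equation}
Under $H_0$ its leading part will be
\[
    U^{(n)}_t=\frac1{\sqrt m}\sum_{j\in J_n}\int_0^tG_{j,s}\,\dd\bM_{j,s}.
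\]

\subsection{Bounds for the LCM estimator}
The sampling distribution is indexed by $\theta$ in an arbitrary set $\Theta$, and $\Theta_0$ is the subset on which $H_0$ holds. We display $\theta$ as a superscript only when needed. Write $\vertiii{W}_2^2=\ex\int_0^1W_s^2\,\dd s$, and let
\[
    g(n)=\vertiii{\hat G-G}_2,\qquad h(n)=\vertiii{\hat\lambda-\lambda}_2 .
\]
The following are Assumptions 4.1 and 4.2 of \citet{christgau2022}, including their convention that the estimates obey the same bounds as their targets.

\begin{assump}\label{asm:bounds}
The intensity $\blambda$ is \lc{}. There are constants $C,C'>0$, the same for all $\theta$ and $n$, such that almost surely $\|\blambda\|_\infty,\|\hat\lambda\|_\infty\le C$ and $\|G\|_\infty,\|\hat G\|_\infty\le C'$.
\end{assump}

\begin{assump}\label{asm:rates}
As $n\to\infty$, we have $m\to\infty$, and $g^\theta(n)$, $h^\theta(n)$ and $\sqrt m\,g^\theta(n)h^\theta(n)$ tend to zero uniformly over $\Theta$.
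\end{assump}

For random elements of $D[0,1]$ with integrable norms, define
\[
    d(W,W')=\sup_f|\ex f(W)-\ex f(W')|,
\]
where $f$ ranges over the functions on $D[0,1]$ that are Borel for the Skorokhod topology and satisfy $|f(x)-f(y)|\le\|x-y\|_\infty$. Then $d$ obeys the triangle inequality, and $d(W,W')\le\ex\|W-W'\|_\infty$.

Convergence in distribution uniformly over $\Theta_0$ means that the supremum over $\Theta_0$ of the bounded Lipschitz distance $d_{BL}$ tends to zero \citep[Definition B.2]{christgau2022}. The test functions in $d_{BL}$ are bounded by $1$ and are $1$-Lipschitz for the complete Skorokhod metric $d^\circ$. Since $d^\circ(x,y)\le\|x-y\|_\infty$, we have $d_{BL}\le d$.

The first proposition controls the centered term in \eqref{eq:decomposition}.

\begin{prop}\label{prop:max}
Let Assumption \ref{asm:bounds} hold, and let $Y_t=\int_0^tH_s\,\dd\bM_s+\int_0^tL_s\,\dd s$, where $H$ and $L$ are bounded and, with the training data held fixed, $\cG_t$-predictable. Then
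\[
    \ex\|\Sn Y\|_\infty\le2\sqrt C\,\vertiii{H}_2+\vertiii{L}_2 .
\]
\end{prop}

The second shows that the bias is a product of the two estimation errors.

\begin{prop}\label{prop:bias}
Let Assumption \ref{asm:bounds} hold. If $H_0$ holds or the residual process is additive, then
\[
    b_t=\ex_c\int_0^t(\hat G_s-G_s)(\lambda_s-\hat\lambda_s)\,\dd s,
    \qquad\text{and}\qquad
    \ex\|b\|_\infty\le g(n)h(n).
\]
\end{prop}

The third is a Gaussian approximation. Let $U_t=B_{\cV(t)}$ for a standard Brownian motion $B$. Under Assumption \ref{asm:bounds}, $\cV$ is continuous by (F1), so $U$ is the mean zero continuous Gaussian martingale with variance function $\cV$.

\begin{prop}\label{prop:gauss}
Under Assumption \ref{asm:bounds},
\[
    d(U^{(n)},U)\le30\,C'(C+1)\,m^{-1/18}.
\]
\end{prop}

Together they give the main result. The two asymptotic conclusions below are parts i) and ii) of Theorem 4.6 in \citet{christgau2022}.

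\begin{thm}\label{thm:main}
Let Assumption \ref{asm:bounds} hold.
\begin{enumerate}
\item[i)] For every $n$ and every $\theta\in\Theta_0$,
\begin{equation}\label{eq:null}
\begin{split}
    d\big(\sqrt m\,\hat\gamma^{(n)},U\big)\le{}&30\,C'(C+1)\,m^{-1/18}\\
    &+2\sqrt C\,g(n)+C'h(n)+\sqrt m\,g(n)h(n).
\end{split}
\end{equation}
Hence, under Assumption \ref{asm:rates}, $\sqrt m\,\hat\gamma^{(n),\theta}$ converges in distribution to $U^\theta$ in $D[0,1]$, uniformly over $\Theta_0$.

\item[ii)] If the residual process is additive, then for every $n$ and every $\theta\in\Theta$,
\begin{equation}\label{eq:alt}
    \sqrt m\;\ex\|\hat\gamma^{(n)}-\gamma\|_\infty\le2C'(\sqrt C+C)+\sqrt m\,g(n)h(n).
\end{equation}
Hence, under Assumption \ref{asm:rates}, for each $\varepsilon>0$ there is a $K>0$ with
\[
    \limsup_{n\to\infty}\,\sup_{\theta\in\Theta}
    \mathbb{P}\big(\sqrt m\,\|\hat\gamma^{(n),\theta}-\gamma^\theta\|_\infty>K\big)<\varepsilon .
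\]
\end{enumerate}
\end{thm}

\section{Discussion}\label{sec:dis}

In the notation of \citet{christgau2022}, Propositions \ref{prop:max} and \ref{prop:bias} replace the separate analyses of $R_1^{(n)}$, $R_2^{(n)}$, $R_3^{(n)}$, $D_1^{(n)}$ and $D_2^{(n)}$. Proposition \ref{prop:gauss} replaces Rebolledo's theorem and its uniform extension. Since all errors are bounded in one distance, the triangle inequality takes the place of the uniform Slutsky, continuous mapping and tightness results. Their proof also yields a weak limit for the centered version of $D_1^{(n)}$. The theorem does not need that limit, and we do not derive it.

The bound \eqref{eq:alt} shows that part ii) needs neither $m\to\infty$ nor consistency of the two estimates. It suffices that $\sqrt m\,g(n)h(n)$ is uniformly bounded. The exponent $1/18$ in \eqref{eq:null} was chosen to keep the proof short, and we do not claim that it is sharp.

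\citet{christgau2022} suggest that a bias of order $\sqrt m\,g(n)$ may occur under alternatives when the estimated residual is not additive. This does happen. Take any distribution with $\gamma\ne0$ that satisfies Assumption \ref{asm:bounds}, and let $\hat\lambda=\lambda$ and $\hat G=(1-m^{-1/4})G$, with $m\to\infty$. Then Assumption \ref{asm:rates} holds, but $\sqrt m\,b=-m^{1/4}\gamma$. Since $\ex\|\Sn\hat I\|_\infty$ stays bounded by Proposition \ref{prop:max}, the conclusion of part ii) fails.

\appendix

\section{Proofs}\label{sec:proofs}

We fix $n$ and $\theta$ throughout. The training data are independent of the template and of the observations in $J_n$, so (F1)--(F3) apply under $\ex_c$.

\subsection{Proof of Proposition \ref{prop:max}}
By (F2) and Fubini's theorem,
\[
    (\Sn Y)_t=W_t+\int_0^t(\Sn L)_s\,\dd s,
    \qquad\text{where}\quad
    W_t=\frac1{\sqrt m}\sum_{j\in J_n}\int_0^tH_{j,s}\,\dd\bM_{j,s}.
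\]
Given the training data, $W$ is a normalized sum of i.i.d.\ mean zero martingales. Hence (F3) and (F2) give
\[
    \ex_c\|W\|_\infty^2\le4\,\ex_cW_1^2\le4C\,\ex_c\int_0^1H_s^2\,\dd s .
\]
For each $s$, $\ex_c(\Sn L)_s^2$ is the conditional variance of $L_s$. Hence \eqref{eq:cs} gives
\[
    \ex_c\sup_{0\le t\le1}\Big(\int_0^t(\Sn L)_s\,\dd s\Big)^2
    \le\int_0^1\ex_c(\Sn L)_s^2\,\dd s\le\ex_c\int_0^1L_s^2\,\dd s .
\]
Take expectations and then square roots in both displays, and add. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:bias}}
Since $I$ is independent of the training data, $b=\ex_c(\hat I-I)$, and
\begin{equation}\label{eq:difference}
    \hat I_t-I_t=\int_0^t(\hat G_s-G_s)\,\dd M_s+\int_0^t\hat G_s(\lambda_s-\hat\lambda_s)\,\dd s .
\end{equation}
Fix the training data. The first integral has mean zero. Under $H_0$ this follows from (F2), because $M=\bM$. In the additive case it follows from (F1), because $\hat G-G=\Pi-\hat\Pi$ is bounded and $\cF_t$-predictable. In the second integral, $\lambda_s-\hat\lambda_s$ is bounded and $\cF_{s-}$-measurable, so $\ex_c\big(G_s(\lambda_s-\hat\lambda_s)\big)=0$. We may therefore replace $\hat G_s$ by $\hat G_s-G_s$ without changing the mean. This proves the formula for $b_t$, and by the Cauchy--Schwarz inequality,
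\[
    \ex\|b\|_\infty\le\ex\int_0^1|\hat G_s-G_s|\,|\lambda_s-\hat\lambda_s|\,\dd s\le g(n)h(n).
    \tag*{$\square$}
\]

\subsection{Proof of Proposition \ref{prop:gauss}}
Let $Y_t=\int_0^tG_s\,\dd\bM_s$, so that $U^{(n)}=m^{-1/2}\sum_jY_j$. By (F1) and (F2), $Y$ is a mean zero martingale with variance function $\cV$. Thus $Y$ and $U$ have the same covariance function, namely $\cV(s\wedge t)$.

\medskip\noindent\emph{Moments.}
For integers $r\ge1$ we have $\binom{N_t}{r}=\int_0^t\binom{N_{s-}}{r-1}\,\dd N_s$, so (F1) and induction give $\ex\binom{N_t}{r}\le(Ct)^r/r!$. Expanding $N_1^4$ in falling factorials,
\[
    \ex N_1^4\le C^4+6C^3+7C^2+C\le(C+2)^4 .
\]
Put $A=2C'(C+1)$. Since $\|Y\|_\infty\le C'(N_1+C)$, we get $\ex\|Y\|_\infty^4\le A^4$. Moreover, $\cV$ is Lipschitz with constant $C(C')^2\le A^2$. Dividing all processes by $A$ divides $d$ by $A$. It therefore suffices to prove $d(U^{(n)},U)\le15\,m^{-1/18}$ when
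\[
    \ex\|Y\|_\infty^4\le1
    \qquad\text{and}\qquad
    \cV(t)-\cV(s)\le t-s\quad\text{for }s\le t .
\]
In that case (F3) gives $\ex\|U\|_\infty^4\le3(4/3)^4\le16$.

\medskip\noindent\emph{Reduction to a grid.}
Let $k=\lfloor m^{2/9}\rfloor$ and $t_i=i/k$, and write $\pi x=(x_{t_1},\ldots,x_{t_k})$ and $\Delta_ix=x_{t_i}-x_{t_{i-1}}$. Identify $v\in\mathbb{R}^k$ with the step function $t\mapsto v_{\lfloor kt\rfloor}$, where $v_0=0$. This identification preserves $\|\cdot\|_\infty$. Expanding the fourth power of a sum of i.i.d.\ centered variables, and using $k^2\le m$,
\[
    \ex(\Delta_iU^{(n)})^4\le\frac{\ex(\Delta_iY)^4}{m}+3\big(\ex(\Delta_iY)^2\big)^2
    \le\frac{16}{m}+\frac3{k^2}\le\frac{19}{k^2}.
\]
Also $\ex(\Delta_iU)^4\le3/k^2$. For $W=U^{(n)}$ and for $W=U$, apply (F3) to $W_t-W_{t_{i-1}}$ on each interval $[t_{i-1},t_i]$ to obtain
\begin{equation}\label{eq:grid}
    \ex\|W-\pi W\|_\infty
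    \le\Big(\sum_{i=1}^k\ex\sup_{t_{i-1}\le t\le t_i}(W_t-W_{t_{i-1}})^4\Big)^{1/4}
    \le\frac43\Big(\frac{19}{k}\Big)^{1/4}\le3k^{-1/4}.
\end{equation}

\medskip\noindent\emph{Smoothing.}
Let $f$ be a test function in the definition of $d$, let $Z$ be standard normal in $\mathbb{R}^k$, and put $F(v)=\ex f(v+k^{-1/2}Z)$ for $v\in\mathbb{R}^k$. Since $\ex\|Z\|_\infty^4\le3k$,
\begin{equation}\label{eq:smooth}
    |F(v)-f(v)|\le k^{-1/2}(3k)^{1/4}\le2k^{-1/4}.
\end{equation}
As a Gaussian convolution of a Lipschitz function, $F$ is smooth, and it and its derivatives grow at most linearly. Fix $v,w\in\mathbb{R}^k$ and let $\varphi(u)=F(v+uw)$. Differentiating the Gaussian density twice gives
\[
    \varphi''(u)=k\,\ex\Big(f(v+uw+k^{-1/2}Z)\,\big((w^\top Z)^2-w^\top w\big)\Big).
\]
Because $f$ is $1$-Lipschitz and $\ex|(w^\top Z)^2-w^\top w|\le2w^\top w\le2k\|w\|_\infty^2$, the function $\varphi''$ is Lipschitz with constant $2k^2\|w\|_\infty^3$. By Taylor's formula,
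\begin{equation}\label{eq:taylor}
    \big|F(v+w)-F(v)-w^\top\nabla F(v)-\tfrac12w^\top\nabla^2F(v)\,w\big|\le\tfrac13k^2\|w\|_\infty^3 .
\end{equation}

\medskip\noindent\emph{Exchange of summands.}
Label $J_n$ as $\{1,\ldots,m\}$ and put $\xi_j=m^{-1/2}\pi Y_j$. Let $\eta_1,\ldots,\eta_m$ be independent copies of $m^{-1/2}\pi U$, independent of the data. Then $\sum_j\xi_j=\pi U^{(n)}$, while $\sum_j\eta_j$ is distributed as $\pi U$. With $T_j=\sum_{l<j}\xi_l+\sum_{l>j}\eta_l$, telescoping gives
\[
    \ex F(\pi U^{(n)})-\ex F(\pi U)=\sum_{j=1}^m\ex\big(F(T_j+\xi_j)-F(T_j+\eta_j)\big).
\]
Expand each term at $v=T_j$ by \eqref{eq:taylor}. The vectors $\xi_j$ and $\eta_j$ are independent of $T_j$ and have the same mean and covariance, so the Taylor polynomials cancel in expectation. Since $\ex\|Y\|_\infty^3\le1$ and $\ex\|U\|_\infty^3\le8$,
\begin{equation}\label{eq:swap}
    |\ex F(\pi U^{(n)})-\ex F(\pi U)|\le m\cdot\tfrac13k^2\cdot9\,m^{-3/2}=3k^2m^{-1/2}.
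\end{equation}
Apply \eqref{eq:grid} and \eqref{eq:smooth} to both $U^{(n)}$ and $U$, and add \eqref{eq:swap}. As $\frac12m^{2/9}\le k\le m^{2/9}$,
\[
    |\ex f(U^{(n)})-\ex f(U)|\le10\,k^{-1/4}+3k^2m^{-1/2}\le15\,m^{-1/18}.
    \tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{thm:main}}
For part i), $H_0$ gives $M=\bM$, so $\gamma=0$ and $\Sn I=U^{(n)}$. Thus \eqref{eq:decomposition} becomes
\[
    \sqrt m\,\hat\gamma^{(n)}-U^{(n)}=\Sn(\hat I-I)+\sqrt m\,b .
\]
By \eqref{eq:difference}, Proposition \ref{prop:max} applies to $\hat I-I$ with $H=\hat G-G$ and $L=\hat G(\lambda-\hat\lambda)$. Together with Proposition \ref{prop:bias} it gives
\[
    \ex\|\sqrt m\,\hat\gamma^{(n)}-U^{(n)}\|_\infty\le2\sqrt C\,g(n)+C'h(n)+\sqrt m\,g(n)h(n).
\]
Proposition \ref{prop:gauss} and the triangle inequality now yield \eqref{eq:null}. Under Assumption \ref{asm:rates}, the right-hand side of \eqref{eq:null} tends to zero uniformly in $\theta$. Since $d_{BL}\le d$, this is the asserted convergence.

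For part ii), write
\[
    \hat I_t=\int_0^t\hat G_s\,\dd\bM_s+\int_0^t\hat G_s(\blambda_s-\hat\lambda_s)\,\dd s .
\]
The two integrands are bounded by $C'$ and $2CC'$, so $\ex\|\Sn\hat I\|_\infty\le2C'(\sqrt C+C)$ by Proposition \ref{prop:max}. Inserting this and Proposition \ref{prop:bias} into \eqref{eq:decomposition} gives \eqref{eq:alt}. Under Assumption \ref{asm:rates}, Markov's inequality shows that any $K>2C'(\sqrt C+C)/\varepsilon$ has the required property. \hfill$\square$

\end{document}
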